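\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\HD}{HD}

\begin{document}

\title{Measurable rigidity of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

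\begin{abstract}
We classify, up to isomorphism of measure preserving endomorphisms, the equilibrium states of complex rational maps for the potential $-t\ln\|Df\|$, where $t$ lies between the condensation and the freezing point.
If $t\neq0$ and the map is not a power, Chebyshev or Latt\`es map, then every isomorphism is given almost everywhere by a M\"obius or anti-M\"obius transformation, and it preserves~$t$.
No assumption is made on the critical orbits.
In particular, Sullivan's measurable rigidity theorem, previously known for expanding and for tame maps, holds for all topological Collet-Eckmann maps, including those with a dense critical orbit.
The main step is to show that the invariant density agrees with $C^1$ functions on sets exhausting the measure, although it may be unbounded on every open subset of the Julia set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

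\section{Introduction}

In this paper we ask how much of a complex rational map can be recovered from its ergodic theory, when the map is regarded only as a non-invertible transformation of a measure space.
The measures we consider are the geometric equilibrium states.
They form a one parameter family that contains the measure of maximal entropy and, for non-uniformly hyperbolic maps, the invariant measure that is absolutely continuous with respect to Sullivan's conformal measure.

For the measure of maximal entropy only the degree can be recovered: Heicklen and Hoffman proved that the system is then isomorphic to the one-sided uniform Bernoulli shift~\cite{HH02}.
For conformal measures the opposite happens.
Sullivan showed that a non-singular measurable conjugacy between non-linear conformal expanding repellers is conformal~\cite{Sul86}; see~\cite[Chapter~10]{PU10} for a detailed account.
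Przytycki and Urba\'nski extended this theorem to the rational maps they call \emph{tame}, which include the maps without recurrent critical points in the Julia set~\cite{PU99}.

These proofs need a ball that meets the Julia set and avoids the critical orbits.
On such a ball the invariant density is real analytic, and so Jacobians can be used as coordinates.
When a critical orbit is dense in the Julia set there is no such ball, and at positive parameters the density is unbounded on every open subset of the Julia set.
This case is not marginal.
For almost every~$c$ with respect to the harmonic measure of the Mandelbrot set, the map $z^2+c$ is Collet-Eckmann and its critical orbit is dense in the Julia set~\cite{GS00,Smi00,GS15}.
To our knowledge, measurable rigidity has remained open for all non-tame maps.

We prove it here with no hypothesis on the critical orbits, for every non-zero parameter between the condensation and the freezing point.
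After fixing terminology in~\S\ref{ss:systems}, we state our results in~\S\ref{ss:results}.

\subsection{Equilibrium states and their isomorphisms}\label{ss:systems}
Let~$f$ be a rational map of degree at least two, with Julia set~$J(f)$, and write~$\|Df\|$ for its spherical derivative.
For an invariant probability measure~$\mu$ on~$J(f)$, let~$\ent_\mu$ be its entropy and $\chi_\mu:=\int\ln\|Df\|\,d\mu$ its Lyapunov exponent.
Let~$\chi_{\inf}$ and~$\chi_{\sup}$ be the infimum and the supremum of these exponents, and for $t\in\R$ put
$$
P(t):=\sup_\mu\,(\ent_\mu-t\chi_\mu),
\qquad
\Delta(t):=P(t)-\max\{-t\chi_{\inf},-t\chi_{\sup}\}.
$$
A measure attaining the first supremum is an \emph{equilibrium state} for $-t\ln\|Df\|$.
The set where $\Delta>0$ is an open interval $(t_-,t_+)$ containing~$0$, whose end points are the \emph{condensation point} and the \emph{freezing point} of~$f$, see~\cite[Proposition~2.1]{PRL11}.

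By a \emph{system} we mean a triple $(f,t,\mu)$, where~$f$ is a rational map of degree at least two, $t\in(t_-,t_+)$, and~$\mu$ is an equilibrium state for $-t\ln\|Df\|$.
The measure~$\mu$ is determined by~$f$ and~$t$ (Proposition~\ref{p:conformal}).
It exists for every~$f$ when $t\le0$~\cite{Lyu83,FLM83,MS00}.
It exists for every~$t\in(t_-,t_+)$ when~$f$ belongs to the class treated in~\cite{PRL11}.
This class contains the maps satisfying the Topological Collet-Eckmann (TCE) condition, the at most finitely renormalizable polynomials without indifferent cycles, and the real quadratic polynomials.

A \emph{factor map} from $(f,t,\mu)$ to $(g,s,\nu)$ is a measurable map $h:J(f)\to J(g)$ such that $h_*\mu=\nu$ and $h\circ f=g\circ h$ almost everywhere.
It is an \emph{isomorphism} if it is a bijection between sets of full measure.
The \emph{Jacobian} of a system is the function $\Jac_\mu f$ such that $\mu(f(X))=\int_X\Jac_\mu f\,d\mu$ for each Borel set~$X$ on which~$f$ is injective.
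Its reciprocal at~$x$ is the conditional measure of~$x$ in the fiber $f^{-1}(f(x))$.
Hence every isomorphism \emph{preserves Jacobians}, in the sense that $(\Jac_\nu g)\circ h=\Jac_\mu f$ almost everywhere.

We call~$f$ \emph{integrable} if it is M\"obius conjugate to~$z^{\pm d}$, to plus or minus a Chebyshev polynomial, or to a Latt\`es map.
A system $(f,t,\mu)$ is \emph{uniform} if $t=0$ or~$f$ is integrable.
In this case~$\mu$ is the measure of maximal entropy (Lemma~\ref{l:uniform}).

\subsection{Rigidity}\label{ss:results}
An \emph{anti-M\"obius} transformation is the complex conjugate of a M\"obius transformation.

\begin{maintheo}
Let $(f,t,\mu)$ and $(g,s,\nu)$ be systems, and suppose that $t\neq0$ and that~$f$ is not integrable.
If~$h$ is an isomorphism between them, then $s=t$, and~$h$ agrees almost everywhere with a M\"obius or anti-M\"obius transformation that conjugates~$f$ to~$g$ on the whole sphere.
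\end{maintheo}

Together with~\cite{HH02} this solves the isomorphism problem for systems.

\begin{coro}\label{c:classification}
Two systems $(f,t,\mu)$ and $(g,s,\nu)$ are isomorphic if and only if one of the following holds.
\begin{enumerate}
\item[1.] Both are uniform and $\deg(f)=\deg(g)$.
\item[2.] $s=t$, and~$f$ and~$g$ are conjugate by a M\"obius or anti-M\"obius transformation.
\end{enumerate}
A system that is not uniform is not isomorphic to any one-sided Bernoulli or Markov shift on a finite or countable alphabet.
\end{coro}

For example, if $c\notin\{0,-2\}$ and $t\ne0$, then the isomorphism class of the equilibrium state of $z^2+c$ determines~$t$, and determines~$c$ up to complex conjugation.

The next corollary is Sullivan's theorem in its original form.
A TCE map~$f$ has a unique conformal probability measure~$m_f$ of exponent $\HD(J(f))$~\cite{PRL07}.
When $J(f)=\CC$ this is the normalized spherical area.

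\begin{coro}\label{c:TCE}
Let~$f$ and~$g$ be TCE rational maps, with~$f$ not integrable.
Let~$h$ be a Borel bijection between sets of full measure for~$m_f$ and~$m_g$, such that $h\circ f=g\circ h$ almost everywhere and such that~$h_*m_f$ is equivalent to~$m_g$.
Then~$h$ agrees almost everywhere with a M\"obius or anti-M\"obius transformation.
\end{coro}

\begin{rema}
We do not treat the end points~$t_-$ and~$t_+$.
If~$f$ is not TCE, then the first zero of~$P$ is~$t_+$, so our results say nothing about the conformal measure of minimal exponent of such a map.
For tame maps that case is covered by~\cite{PU99}.
\end{rema}

\subsection{Notes and references}
The use of Jacobians as coordinates is due to Sullivan~\cite{Sul86}; see~\cite{SS85} for expanding circle maps and~\cite{MPU01} for infinite conformal iterated function systems.
One cannot simply apply~\cite{MPU01} to induced maps, because a measurable isomorphism need not respect the domains used to induce.
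Bruin and Hawkins used Jacobians to test the one-sided Bernoulli property of interval maps and rational maps~\cite{BH09}.

In~\S\ref{s:density} we play a sub-exponential count of the inverse branches that repeatedly meet critical points against the gap $\Delta(t)>0$.
This technique is due to Przytycki and Rivera-Letelier, who developed it for the bad pull-backs of nice couples in~\cite[\S7]{PRL07} and~\cite[\S\S3.3,~7]{PRL11}.
We use a version for round balls, which needs no nice sets.
The resulting two-point inequalities are of the type considered by Haj{\l}asz~\cite{Haj96}.

The blow-up arguments of~\S\ref{s:structures} are in the tradition of~\cite{Led84,Zdu90,May02,MR12}, and Lemma~\ref{l:no structures} has close relatives in those papers and in~\cite{EvS11,JX23}.
We include a proof in the form we need.

\subsection{Strategy and organization}
In~\S\ref{s:preliminaries} we collect the results we quote.
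In particular, the measure~$\mu$ of a system is equivalent to a conformal measure~$m$, so its Jacobian is expressed in terms of~$\|Df\|$ and of the density $\rho=d\mu/dm$.

In~\S\ref{s:density} we show that~$\rho$ agrees almost everywhere with one of countably many~$C^1$ functions (Theorem~\ref{t:density}).
The proof bounds a sum over all inverse branches, in which each branch is weighted by the inverse square of its radius of univalence, and then applies Whitney's extension theorem.
This is the only place where the recurrence of critical points has to be controlled.

Theorem~\ref{t:density} gives the Jacobian a differential at almost every point.
In~\S\ref{s:structures} we show that, for a system that is not uniform, the values of the Jacobian along a forward orbit provide local coordinates.
Otherwise there would be an invariant affine structure or an invariant line field, and the map would be integrable.

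It follows that a factor map that preserves Jacobians is differentiable in the same weak sense.
In~\S\ref{s:proof} we blow it up to a conformal map and extend it to the sphere (Theorem~\ref{t:factor}).
The Main Theorem and its corollaries are deduced at the end of that section.

\section{Preliminaries}\label{s:preliminaries}
This section gathers known facts about conformal measures and inverse branches.
Throughout \S\S\ref{s:preliminaries}--\ref{s:structures} we fix a system $(f,t,\mu)$ and abbreviate $J=J(f)$, $P=P(t)$ and $\Delta=\Delta(t)>0$.

\subsection{Notation and terminology}
Distances and balls $B(x,r)$ refer to the spherical metric.
We write $D(x,r)$ for Euclidean discs in~$\C$, and~$f'$ for the complex derivative.
The set of critical points of~$f$ is $\Crit(f)$.
A \emph{pull-back} of a ball~$B$ by~$f^n$ is a connected component of~$f^{-n}(B)$.
An \emph{inverse branch} of~$f^n$ is a holomorphic map~$\phi$ such that $f^n\circ\phi$ is the identity; it is univalent.

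A measurable map~$v$ from~$J$ to~$\R^k$ or to~$\CC$ is \emph{almost~$C^1$} if there are countably many~$C^1$ maps~$v_i$, each defined on an open subset of~$\CC$, such that for $\mu$-almost every~$x$ we have $v(x)=v_i(x)$ for some~$i$.

\subsection{Conformal measures}
A probability measure~$m$ on~$J$ is \emph{conformal} if
$$
m(f(X))=\int_X e^{P}\|Df\|^t\,dm
$$
for every Borel set $X\subset J\setminus\Crit(f)$ on which~$f$ is injective.

\begin{prop}\label{p:conformal}
The measure~$\mu$ is ergodic and is the only equilibrium state for $-t\ln\|Df\|$.
It satisfies $\chi_\mu>0$ and vanishes on sets of Hausdorff dimension zero.
It is equivalent to a conformal measure~$m$, which is non-atomic and positive on each open set meeting~$J$.
\end{prop}

\begin{proof}
An ergodic equilibrium state~$\mu'$ has entropy $P+t\chi_{\mu'}\ge\Delta>0$.
So $\chi_{\mu'}>0$ by Ruelle's inequality, and~$\mu'$ vanishes on sets of dimension zero by Ma\~n\'e's formula $\HD(\mu')=\ent_{\mu'}/\chi_{\mu'}$~\cite{Man88}.

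There is a conformal measure~$m_0$~\cite{MS00,PRLS04}, see also~\cite[Proposition~2.2]{PRL11}.
We apply Dobbs' theorem~\cite[Theorem~8]{Dob12}.
It states that if~$m_0$ is non-exceptional, then there is at most one ergodic measure~$\mu'$ with $\chi_{\mu'}>0$ and $\ent_{\mu'}=P+t\chi_{\mu'}$; that this measure is absolutely continuous with respect to~$m_0$; and that its density is bounded away from zero on an open set~$U$ meeting~$J$.
The hypothesis on~$m_0$ always holds for $t\ge0$, and for $t<0$ it can fail only if~$m_0$ charges a periodic orbit.
The exponent~$\chi$ of such an orbit would satisfy $P=-t\chi$, contrary to $\Delta>0$.
Almost every ergodic component of an equilibrium state is an equilibrium state, so the first two assertions follow.

Let~$m$ be the normalized non-atomic part of~$m_0$.
It is conformal and $\mu\ll m$.
Conversely, if $\mu(X)=0$ then $m(U\cap f^{-n}(X))=0$ for all~$n$, and taking~$n$ with $f^n(U\cap J)=J$ we get $m(X)=0$.
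The last assertion holds because each open set meeting~$J$ has an iterate containing~$J$.
\end{proof}

From now on ``almost everywhere'' refers to~$\mu$, or equivalently to~$m$.
Null sets are preserved by~$f$ and by inverse branches.
We put $\rho:=d\mu/dm$, so that
\begin{equation}\label{e:jacobian}
\Jac_\mu f=e^P\,\|Df\|^t\,\frac{\rho\circ f}{\rho}.
\end{equation}

\begin{lemm}\label{l:uniform}
If the system is uniform, then~$\mu$ is the measure of maximal entropy and $\Jac_\mu f=\deg(f)$.
\end{lemm}

\begin{proof}
An integrable map expands its flat orbifold metric by a constant factor outside a finite set.
So all its non-atomic ergodic measures on~$J$ have the same Lyapunov exponent, and~$\mu$ maximizes entropy.
The same is clear if $t=0$.
The measure of maximal entropy is unique and has constant Jacobian $\deg(f)$~\cite{Lyu83,FLM83}.
\end{proof}

\subsection{Inverse branches}
We first record the spherical form of Koebe's theorem.

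\begin{lemm}\label{l:Koebe}
There are $r_0\in(0,\frac1{10})$ and $K\ge1$ such that the following holds for each inverse branch~$\phi$ of an iterate of~$f$, defined on a ball $B(x,r)$ with $r\le r_0$.
\begin{enumerate}
\item[1.] On $B(x,r/2)$ the function $w=\|D\phi\|^t$ satisfies
$$
K^{-1}w(x)\le w\le Kw(x),\quad |\nabla w|\le Kr^{-1}w(x),\quad |\nabla^2w|\le Kr^{-2}w(x).
$$
\item[2.] For every $\delta>0$ there is $\kappa\in(0,1)$, independent of~$\phi$, $x$ and~$r$, such that $\phi(B(x,\kappa r))\subset B(\phi(x),\delta)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix two disjoint periodic orbits with at least three points each, and take~$r_0$ so small that no ball of radius~$r_0$ meets both.
Then~$\phi$ omits one of them.
After rescaling the domain to the unit disc, part~2 follows from Montel's theorem.
For part~1, rotate the range so that one omitted point is~$\infty$, and let~$b$ be another one.
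On the half disc, Koebe's theorem bounds the derivatives of $\ln|\phi'|$, and bounds~$|\phi'|$ and~$|\phi''|$ by a constant times $|\phi-b|$.
The latter bounds the first two derivatives of $\ln(1+|\phi|^2)$.
Thus the first two derivatives of $\ln w$ are bounded in the rescaled coordinate.
\end{proof}

The next statement is part~3 of~\cite[Proposition~2.3]{PRL11}, together with the definition of the exceptional set given there.
It holds for every rational map.

\begin{prop}\label{p:safe}
There is a set $Z\subset\CC$ of Hausdorff dimension zero such that each $x\notin Z$ has the following properties.
\begin{enumerate}
\item[1.] There are $c,\alpha>0$ such that $\dist(x,f^n(\Crit(f)))\ge cn^{-\alpha}$ for all $n\ge1$.
\item[2.] As $n\to\infty$, the minimum and the maximum of $\frac1n\ln\|Df^n\|$ on $f^{-n}(x)$ converge to~$\chi_{\inf}$ and~$\chi_{\sup}$, respectively.
\end{enumerate}
\end{prop}

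Finally, we use the natural extension of~$\mu$.
It is an ergodic measure on the space of \emph{backward orbits}, that is, of sequences $(x_n)_{n\ge0}$ with $f(x_{n+1})=x_n$.
Since $\chi_\mu>0$, Pesin theory gives the following, see~\cite{Led84} or~\cite[\S2]{Dob12}.

\begin{prop}\label{p:Pesin}
For almost every backward orbit $(x_n)_{n\ge0}$ there is a neighborhood of~$x_0$ on which, for every~$n$, an inverse branch of~$f^n$ sending~$x_0$ to~$x_n$ is defined.
The diameters of the images of these branches tend to~$0$.
\end{prop}

\section{Regularity of the invariant density}\label{s:density}
This section is devoted to the following result.

\begin{theoalph}\label{t:density}
For every system $(f,t,\mu)$, the density $\rho=d\mu/dm$ is almost~$C^1$.
\end{theoalph}

Let $x\in J\setminus Z$, $n\ge0$ and $y\in f^{-n}(x)$.
Put
$$
w_n(y):=e^{-nP}\|Df^n(y)\|^{-t},
$$
and let $\sigma_n(y)$ be the largest $r\le r_0$ such that the inverse branch of~$f^n$ sending~$x$ to~$y$ is defined on $B(x,r)$.
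Define
$$
\Sigma(x):=\sup_{n\ge0}\sum_{y\in f^{-n}(x)}\frac{w_n(y)}{\sigma_n(y)^2}.
$$

\begin{prop}[Key estimate]\label{p:key}
For every $x\in J\setminus Z$ we have $\Sigma(x)<+\infty$.
\end{prop}

We prove this in~\S\ref{ss:key}, after a counting lemma in~\S\ref{ss:chains}, and deduce Theorem~\ref{t:density} in~\S\ref{ss:Whitney}.

\subsection{Chains of critical preimages}\label{ss:chains}
Let $\delta\in(0,r_0]$, $z\in J$ and $\ell\ge1$.
For $y\in f^{-\ell}(z)$, let~$W$ be the pull-back of $B(z,\delta)$ by~$f^\ell$ that contains~$y$.
We call~$y$ a \emph{critical preimage of~$z$ of order~$\ell$} if~$W$ meets $\Crit(f)$ and~$f^{\ell-1}$ is univalent on~$f(W)$.

A \emph{chain} starting at~$x$ is a sequence $x=z_0,z_1,\ldots,z_q$ in which each~$z_i$ is a critical preimage of~$z_{i-1}$ of some order~$\ell_i$.
Its \emph{length} is $\ell_1+\cdots+\ell_q$.
Let $\sB_k(x)\subset f^{-k}(x)$ be the set of end points of the chains of length~$k$ starting at~$x$; in particular $\sB_0(x)=\{x\}$.

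\begin{lemm}\label{l:count}
For every $\varepsilon>0$ there are $\delta\in(0,r_0]$ and $C>0$ such that $\#\sB_k(x)\le Ce^{\varepsilon k}$ for all $x\in J$ and $k\ge0$.
\end{lemm}

\begin{proof}
Put $N:=\#\Crit(f)$ and $M:=N\deg(f)$.
A point has at most~$M$ critical preimages of each order.
Indeed, at most~$N$ pull-backs meet $\Crit(f)$, and on a pull-back~$W$ as in the definition the degree of~$f^\ell$ is at most $\deg(f)$.
Choose $\theta\in(0,1)$ and then an integer $L\ge1$ such that
$$
1+\theta M\le e^{\varepsilon/2}
\quad\text{and}\quad
\theta^{-(N+1)/L}\le e^{\varepsilon/2}.
$$

\partn{1}
We claim that, if~$\delta$ is small, then among any $N+1$ consecutive orders in a chain at least one exceeds~$L$.
Let $\eta(\delta)$ be the supremum of the diameters of the pull-backs of balls of radius~$\delta$ by $f,\ldots,f^L$.
It tends to~$0$ with~$\delta$.
If $N+1$ consecutive orders are at most~$L$, then each of the corresponding points~$z_i$ lies within $\eta(\delta)$ of $\Crit(f)$.
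Two of them, say~$z_i$ and~$z_{i'}$ with $i<i'$, lie within $\eta(\delta)$ of the same critical point, and $f^n(z_{i'})=z_i$ for some $1\le n\le NL$.
If this happened for arbitrarily small~$\delta$, we would obtain in the limit a periodic critical point in~$J$, which is impossible.

\partn{2}
Fix such a~$\delta$.
A chain of length $k\ge1$ then has at most $Q:=(N+1)k/L+N$ steps.
There are at most $\binom kq$ sequences of~$q$ orders with sum~$k$, and each is realized by at most~$M^q$ chains starting at~$x$.
Hence
$$
\#\sB_k(x)\le\sum_{q\le Q}\binom kqM^q\le\theta^{-Q}(1+\theta M)^k\le\theta^{-N}e^{\varepsilon k}.\qedhere
$$
\end{proof}

\subsection{Proof of the key estimate}\label{ss:key}
Let~$\delta$ be given by Lemma~\ref{l:count} for $\varepsilon=\Delta/3$, and let~$\kappa$ be given by Lemma~\ref{l:Koebe} for this~$\delta$.
For $z\in J$ and $j\ge0$, let $G_j(z)$ be the set of points~$\phi(z)$, where~$\phi$ is an inverse branch of~$f^j$ defined on $B(z,\delta)$.

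\partn{1}
By conformality and Lemma~\ref{l:Koebe}, such a branch satisfies
$$
m\bigl(\phi(B(z,\delta/2))\bigr)\ge K^{-1}w_j(\phi(z))\,m(B(z,\delta/2)).
$$
Distinct branches of~$f^j$ have disjoint images.
As~$m$ has full support in the compact set~$J$, we obtain
\begin{equation}\label{e:good}
\sum_{y\in G_j(z)}w_j(y)\le C_0:=\frac{K}{\inf_{z'\in J}m(B(z',\delta/2))}<+\infty.
\end{equation}

\partn{2}
Fix $x\in J\setminus Z$.
Given $y\in f^{-n}(x)$, let $k\in\{0,\ldots,n\}$ be the largest integer such that $z:=f^{n-k}(y)$ belongs to $\sB_k(x)$.
Then $y\in G_{n-k}(z)$.
Otherwise there would be a least $\ell\in\{1,\ldots,n-k\}$ such that the pull-back of $B(z,\delta)$ by~$f^\ell$ containing $f^{n-k-\ell}(y)$ meets $\Crit(f)$.
This point would be a critical preimage of~$z$, and hence would lie in $\sB_{k+\ell}(x)$.

Let~$R_k$ be the minimum of~$r_0$ and the distance from~$x$ to the critical values of~$f^k$.
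The inverse branch of~$f^k$ sending~$x$ to~$z$ is defined on $B(x,R_k)$, and it maps $B(x,\kappa R_k)$ into $B(z,\delta)$.
Composing it with the branch that sends~$z$ to~$y$, we get
$$
\sigma_n(y)\ge\kappa R_k.
$$

\partn{3}
By Proposition~\ref{p:safe} and the definition of~$\Delta$, there are $C_1,\alpha>0$, depending on~$x$, such that for all $k\ge0$
$$
R_k^{-1}\le C_1(k+1)^\alpha
\quad\text{and}\quad
\max_{z\in f^{-k}(x)}w_k(z)\le C_1e^{-2\Delta k/3}.
$$
Since $w_n(y)=w_k(z)\,w_{n-k}(y)$, part~2, \eqref{e:good} and Lemma~\ref{l:count} give
\begin{multline*}
\sum_{y\in f^{-n}(x)}\frac{w_n(y)}{\sigma_n(y)^2}
\le\sum_{k=0}^n\ \sum_{z\in\sB_k(x)}\frac{w_k(z)}{(\kappa R_k)^2}\sum_{y\in G_{n-k}(z)}w_{n-k}(y)\\
\le C\,C_0\,C_1^3\,\kappa^{-2}\sum_{k=0}^{\infty}(k+1)^{2\alpha}e^{-\Delta k/3}.
\end{multline*}
The right side is finite and independent of~$n$. \qed

\subsection{Proof of Theorem~\ref{t:density}}\label{ss:Whitney}
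Outside the critical values of~$f^n$, define the smooth function
$$
\rho_n(x):=\sum_{y\in f^{-n}(x)}e^{-nP}\|Df^n(y)\|^{-t}.
$$

\partn{1}
We have $\rho_n=\sL^n1$, where~$\sL$ is the transfer operator of~$f$ on $L^1(m)$.
The operator $v\mapsto\sL(\rho v)/\rho$ is the transfer operator of the ergodic measure~$\mu$.
Applying the mean ergodic theorem to $v=1/\rho$, whose $\mu$-integral is~$1$, we obtain
\begin{equation}\label{e:Cesaro}
\frac1n\sum_{i=0}^{n-1}\rho_i\longrightarrow\rho\quad\text{in }L^1(m).
\end{equation}

\partn{2}
Fix a ball~$B_0$ of radius $r_0/10$.
After a rotation we may assume that it is centered at~$0$, and we take derivatives in the Euclidean coordinate.
On $B(0,2r_0)$ the two metrics are comparable, and spherical balls are Euclidean discs.
Below, $C$ denotes constants depending only on the system.
For $x\in B_0\cap J\setminus Z$, Lemma~\ref{l:Koebe} gives
\begin{equation}\label{e:jet0}
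\rho_n(x)+|\nabla\rho_n(x)|\le C\,\Sigma(x).
\end{equation}
We claim that for $x,x'\in B_0\cap J\setminus Z$ and $r:=\dist(x,x')$ we have
\begin{align}
|\rho_n(x')-\rho_n(x)-\nabla\rho_n(x)\cdot(x'-x)|&\le Cr^2\,(\Sigma(x)+\Sigma(x')),\label{e:jet1}\\
|\nabla\rho_n(x')-\nabla\rho_n(x)|&\le Cr\,(\Sigma(x)+\Sigma(x')).\label{e:jet2}
\end{align}

If $y\in f^{-n}(x)$ satisfies $\sigma_n(y)>2r$, and~$\phi$ is the corresponding branch, pair~$y$ with $\phi(x')\in f^{-n}(x')$.
Distinct points receive distinct partners.
By Taylor's formula and Lemma~\ref{l:Koebe}, such a pair contributes at most $Cr^2w_n(y)\sigma_n(y)^{-2}$ to the left side of~\eqref{e:jet1}, and at most $Cr\,w_n(y)\sigma_n(y)^{-2}$ to that of~\eqref{e:jet2}.

If $y'\in f^{-n}(x')$ satisfies $\sigma_n(y')>3r$, then its branch is defined on a ball about~$x$ of radius greater than~$2r$, so~$y'$ is paired.
Thus each unpaired point~$y$, in either fiber, has $\sigma_n(y)\le3r$.
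Its term in~$\rho_n$ has value $w_n(y)\le9r^2w_n(y)\sigma_n(y)^{-2}$, and gradient at most $Cw_n(y)\sigma_n(y)^{-1}\le3Cr\,w_n(y)\sigma_n(y)^{-2}$.
Summing over all terms proves the claim.

\partn{3}
For an integer $T\ge1$ let $A:=\{x\in B_0\cap J\setminus Z\mid\Sigma(x)\le T\}$.
By~\eqref{e:jet0}--\eqref{e:jet2}, the jets $(\rho_n,\nabla\rho_n)|_A$ extend continuously to~$\overline A$ and satisfy the hypotheses of Whitney's extension theorem~\cite[Chapter~VI, Theorem~4]{Ste70}, with constants independent of~$n$.
So there are functions~$\widetilde\rho_n$ on~$\C$, bounded in the~$C^{1,1}$ norm, with $\widetilde\rho_n=\rho_n$ on~$A$.
By the Arzel\`a--Ascoli theorem, a subsequence of their Ces\`aro averages converges locally uniformly to a~$C^1$ function.
By~\eqref{e:Cesaro} this function equals~$\rho$ almost everywhere on~$A$.

By Proposition~\ref{p:key}, as~$T$ varies and~$B_0$ runs through a finite cover of~$J$, the sets~$A$ cover $J\setminus Z$.
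Since $\mu(Z)=0$, the theorem follows. \qed

\section{The Jacobian as a coordinate}\label{s:structures}
The goal of this section is Proposition~\ref{p:coordinates}, which says that the Jacobian of a system that is not uniform is non-degenerate.

Conjugating~$f$ by a M\"obius transformation takes systems to systems, so we may normalize as follows.
If~$J$ is contained in a circle, we assume that this circle is $\R\cup\{\infty\}$ and put $E:=\R$; then~$f$ has real coefficients.
Otherwise we put $E:=\C$.
We discard the countable set formed by the grand orbits of~$\infty$ and of the critical points.
Put $\Lambda:=\ln\Jac_\mu f$.
By~\eqref{e:jacobian},
\begin{equation}\label{e:Lambda}
\Lambda=P+t\ln|f'|+u\circ f-u,
\qquad u(z):=\ln\rho(z)-t\ln(1+|z|^2).
\end{equation}
By Theorem~\ref{t:density}, the functions~$u$ and~$\Lambda$ are almost~$C^1$.

\subsection{Blowing up a set of positive measure}

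\begin{lemm}\label{l:blow-up}
Let $A\subset J\cap\C$ be compact with $\mu(A)>0$.
For almost every backward orbit $(x_n)_{n\ge0}$ there are a disc~$B$ centered at~$x_0$, integers $n_j\to\infty$, and inverse branches $\phi_j:B\to\C$ of~$f^{n_j}$ with $\phi_j(x_0)=x_{n_j}$, such that the following properties hold.
\begin{enumerate}
\item[1.] The points~$x_{n_j}$ lie in~$A$ and converge to a point $x_*\in A$.
The numbers $\lambda_j:=\phi_j'(x_0)$ tend to~$0$, and $\lambda_j/|\lambda_j|$ converges.
\item[2.] The maps $\Phi_j:=(\phi_j-x_{n_j})/\lambda_j$ converge uniformly on~$B$ to a univalent map~$\Phi$.
\item[3.] For almost every $z\in B$ we have $\phi_j(z)\in A$ for all large~$j$.
\end{enumerate}
\end{lemm}

\begin{proof}
By the Besicovitch density theorem and Egorov's theorem, there is $A'\subset A$ of positive measure such that
$$
m(D(a,r)\setminus A)/m(D(a,r))\to0\quad\text{as }r\to0,
$$
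uniformly in $a\in A'$.
Almost every backward orbit satisfies Proposition~\ref{p:Pesin}, say on $D(x_0,R)$, and visits~$A'$ at infinitely many times~$n_j$.
Let~$\phi_j$ be the corresponding branches, which take values in~$\C$ for large~$j$, and put $B:=D(x_0,R/20)$.
After passing to a subsequence, parts~1 and~2 hold by compactness and Koebe's theorem.
The same theorem gives
$$
\phi_j(B)\subset D_j:=D(x_{n_j},|\lambda_j|R/8)\subset\phi_j(D(x_0,R/2)).
$$
The distortion of~$\phi_j$ on $D(x_0,R/2)$ is bounded independently of~$j$.
So, by conformality, there is $C>0$ such that
$$
m(\{z\in B\mid\phi_j(z)\notin A\})\le C\,\frac{m(D_j\setminus A)}{m(D_j)}\longrightarrow0.
$$
Along a further subsequence these numbers are summable, and part~3 follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Differentials}

\begin{lemm}\label{l:arcs}
If $E=\C$, then every regular~$C^1$ arc has measure zero.
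\end{lemm}

\begin{proof}
Otherwise apply Lemma~\ref{l:blow-up} to a compact set~$A$ of positive measure contained in such an arc.
For almost every $z\in B$ and large~$j$, the vector $\lambda_j\Phi_j(z)=\phi_j(z)-x_{n_j}$ is a chord of the arc, whose end points converge to~$x_*$.
Its direction converges to the tangent direction at~$x_*$.
Hence~$\Phi(z)$ lies on a line that does not depend on~$z$.
As~$\mu$ has full support, $\Phi(J\cap B)$ is contained in this line.
By a theorem of Eremenko and van Strien~\cite[Corollary~1 and the paragraph following it]{EvS11}, if a non-empty relatively open subset of a Julia set lies in a smooth curve, then the Julia set lies in a circle.
This contradicts $E=\C$.
\end{proof}

Consider two~$C^1$ maps on open subsets of~$E$, and the set of points where their values agree but their differentials do not.
By the implicit function theorem, this set is countable if $E=\R$, and is covered by countably many regular~$C^1$ arcs if $E=\C$.
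In both cases it is null.
Therefore an almost~$C^1$ map~$v$ has a \emph{differential} $Dv(x):=Dv_i(x)|_E$, where $v(x)=v_i(x)$, which is well defined almost everywhere.
It is a real linear map on~$E$, and it vanishes almost everywhere on each level set of~$v$.
Sums of almost~$C^1$ functions are almost~$C^1$.
So is the composition of an almost~$C^1$ function with an iterate of~$f$, or with an almost~$C^1$ factor map.
The usual rules of differentiation hold almost everywhere.

\subsection{Invariant affine structures and line fields}
For a locally univalent map~$\gamma$ put $\cN\gamma:=\gamma''/\gamma'$.
Recall that $\cN(\gamma_1\circ\gamma_2)=(\cN\gamma_1\circ\gamma_2)\gamma_2'+\cN\gamma_2$.

\begin{lemm}\label{l:no structures}
Suppose~$f$ is not integrable.
\begin{enumerate}
\item[1.] There is no measurable function $\omega:J\to\C$ such that $\omega=(\omega\circ f)f'+\cN f$ almost everywhere.
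\item[2.] If $E=\C$, there is no measurable field of real lines $\mathfrak l(x)\subset\C$ through~$0$ such that $\mathfrak l(f(x))=f'(x)\,\mathfrak l(x)$ almost everywhere.
\end{enumerate}
\end{lemm}

\begin{proof}
By a \emph{holonomy} we mean a germ~$\gamma$ at a point $z\in J$ such that $f^{n'}\circ\gamma=f^n$ for some $n,n'\ge0$, where~$f^n$ is unramified at~$z$ and~$f^{n'}$ is unramified at~$\gamma(z)$.
The equations in the statement pass to compositions and inverses, so they hold with~$f$ replaced by any holonomy.
Assuming that~$\omega$ or~$\mathfrak l$ exists, we first find a disc~$B$ meeting~$J$ and a univalent map $\Phi:B\to\C$ with the following property.
\begin{enumerate}
\item[($*$)] For each holonomy~$\gamma$ between points of $J\cap B$, the germ $\Phi\circ\gamma\circ\Phi^{-1}$ is affine.
\end{enumerate}

\partn{1}
Suppose~$\omega$ exists, and apply Lemma~\ref{l:blow-up} to a set~$A$ on which it is bounded.
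For almost every $z\in B$,
$$
\omega(z)=\omega(\phi_j(z))\,\phi_j'(z)+\cN\Phi_j(z)\longrightarrow\cN\Phi(z).
$$
So for~$\gamma$ as in~($*$) we have $\cN(\Phi\circ\gamma)=\cN\Phi$ almost everywhere near the base point.
Sets of positive measure are uncountable, so this holds identically, and~($*$) follows.

\partn{2}
Suppose that $E=\C$ and that~$\mathfrak l$ exists, and apply Lemma~\ref{l:blow-up} to a set~$A$ on which it is continuous.
For almost every $z\in B$ the lines
$$
\Phi_j'(z)\,\mathfrak l(z)=\lambda_j^{-1}\,\mathfrak l(\phi_j(z))
$$
converge to a line independent of~$z$.
Thus $\Phi'\,\mathfrak l$ is constant almost everywhere on~$B$.
For~$\gamma$ as in~($*$), the holomorphic function $(\Phi\circ\gamma)'/\Phi'$ is then real almost everywhere near the base point.
A non-constant holomorphic function is real only on countably many regular arcs and points.
So this function is constant by Lemma~\ref{l:arcs}, and~($*$) follows.

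\partn{3}
It remains to show that~($*$) forces~$f$ to be integrable.
Let $p\in B$ be a repelling periodic point, of period~$k$ and multiplier~$\lambda$, and translate~$\Phi$ so that $\Phi(p)=0$.
By~($*$) we have $\Phi\circ f^k=\lambda\Phi$ near~$p$.
Hence the germ of~$\Phi^{-1}$ at~$0$ extends to a Poincar\'e function $\Pi:\C\to\CC$, with $\Pi(\lambda\zeta)=f^k(\Pi(\zeta))$.
This function is transcendental, so by Picard's theorem there is $x\in J$, outside the critical orbits, such that $\Pi^{-1}(x)$ is infinite.

Let $\zeta,\zeta'\in\Pi^{-1}(x)$.
For large~$n$, the points $\Pi(\lambda^{-n}\zeta)$ and $\Pi(\lambda^{-n}\zeta')$ lie in $J\cap B$ and are mapped to~$x$ by~$f^{kn}$.
Let~$\gamma$ be the holonomy from the first to the second such that $f^{kn}\circ\gamma=f^{kn}$.
Then
$$
S(\xi):=\lambda^n\,(\Phi\circ\gamma\circ\Phi^{-1})(\lambda^{-n}\xi)
$$
is affine, sends~$\zeta$ to~$\zeta'$, and satisfies $\Pi\circ S=\Pi$ near~$\zeta$, hence on~$\C$.
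So the group~$\Gamma$ of affine maps preserving~$\Pi$ is infinite.

If~$\Gamma$ contained no non-trivial translation it would be abelian, and its elements would have a common fixed point.
Its order would then be at most the local degree of~$\Pi$ at that point.
Therefore~$\Pi$ is periodic.
By Ritt's theorem~\cite{Rit22}, a rational map with a periodic Poincar\'e function is integrable; see also~\cite[Lemma~2]{EvS11}.
So~$f^k$ is integrable, and hence so is~$f$.
\end{proof}

\begin{coro}\label{c:coboundary}
If~$f$ is not integrable and $v:J\to\R$ is almost~$C^1$, then the differential of $\ln|f'|+v\circ f-v$ is non-zero on a set of positive measure.
\end{coro}

\begin{proof}
Write $Dv(x)\xi=\operatorname{Re}(\omega(x)\xi)$ with $\omega(x)\in E$.
The differential in question is $\xi\mapsto\operatorname{Re}(\eta\xi)$, where $\eta=\cN f+(\omega\circ f)f'-\omega$ takes values in~$E$.
By part~1 of Lemma~\ref{l:no structures}, $\eta$ does not vanish almost everywhere.
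\end{proof}

\subsection{Non-degeneracy of the Jacobian}

\begin{prop}\label{p:coordinates}
Suppose the system is not uniform.
Then for almost every~$x$ the linear forms $D(\Lambda\circ f^n)(x)$, for $n\ge0$, span the real dual of~$E$.
\end{prop}

\begin{proof}
Let~$V(x)$ be their span.
By the chain rule, $V(x)$ contains the pull-back of $V(f(x))$ by the isomorphism~$Df(x)$.
So $\dim V\circ f\le\dim V$.
As~$\mu$ is invariant and ergodic, $\dim V$ is constant almost everywhere, and the inclusion is an equality.
Since $t\ne0$, this constant is positive by~\eqref{e:Lambda} and Corollary~\ref{c:coboundary} with $v=u/t$.
If $E=\C$ and the constant were~$1$, the annihilators of the spaces~$V(x)$ would form an invariant line field, contrary to part~2 of Lemma~\ref{l:no structures}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}
We prove the following statement, in which the map~$h$ need not be invertible.
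The Main Theorem and its corollaries are derived from it in~\S\ref{ss:conclusion}.

\begin{theoalph}\label{t:factor}
Let~$h$ be a factor map from a system $(f,t,\mu)$ that is not uniform to a system $(g,s,\nu)$, and suppose that~$h$ preserves Jacobians.
Then $(g,s,\nu)$ is not uniform, $s=t$, and~$h$ agrees almost everywhere with a non-constant map~$R$ that is rational or the complex conjugate of a rational map, and that satisfies $R\circ f=g\circ R$ on~$\CC$.
\end{theoalph}

We normalize both systems as in~\S\ref{s:structures}, and use the subscripts~$f$ and~$g$ for the objects defined there.
The hypothesis gives, almost everywhere,
\begin{equation}\label{e:same jacobian}
\Lambda_f\circ f^n=\Lambda_g\circ g^n\circ h\quad\text{for all }n\ge0.
\end{equation}

\subsection{The factor map has a conformal differential}\label{ss:differential}
By Proposition~\ref{p:coordinates} the function~$\Lambda_f$ is not constant.
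Hence neither is~$\Lambda_g$, and by Lemma~\ref{l:uniform} the system $(g,s,\nu)$ is not uniform.

Let $k:=\dim_\R E_g$.
For $\mathbf n=(n_1,\ldots,n_k)$ put $\Theta^g_{\mathbf n}:=(\Lambda_g\circ g^{n_i})_{i=1}^k$, and define $\Theta^f_{\mathbf n}$ in the same way.
Apply Proposition~\ref{p:coordinates} and the inverse function theorem to~$g$.
We obtain countably many pairs $(\mathbf n,\theta)$, where~$\theta$ is a~$C^1$ diffeomorphism from an open subset of~$E_g$ onto an open subset of~$\R^k$, such that for $\nu$-almost every~$y$ one of these pairs satisfies $\theta(y)=\Theta^g_{\mathbf n}(y)$.
By~\eqref{e:same jacobian}, for $\mu$-almost every~$x$ one of these pairs satisfies
$$
h(x)=\theta^{-1}\bigl(\Theta^f_{\mathbf n}(x)\bigr).
$$
Thus~$h$ is almost~$C^1$.

Differentiating~\eqref{e:same jacobian} and using Proposition~\ref{p:coordinates} for~$f$, we see that $Dh(x):E_f\to E_g$ is injective for almost every~$x$.
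If we had $E_f=\R$ and $E_g=\C$, then~$h$ would map a set of positive measure into a regular~$C^1$ arc, contradicting Lemma~\ref{l:arcs} for~$\nu$.
So $E_f=E_g=:E$, the map~$Dh(x)$ is invertible, and
\begin{equation}\label{e:cocycle}
Dh(f(x))\circ Df(x)=Dg(h(x))\circ Dh(x)\quad\text{almost everywhere}.
\end{equation}

Suppose $E=\C$.
As~$Df$ and~$Dg$ are complex linear, the set where~$Dh$ is a similarity is invariant by~\eqref{e:cocycle}, and so is the set where it preserves orientation.
By ergodicity each of them is null or of full measure.
If the first were null, the direction of greatest expansion of~$Dh(x)$ would be an invariant line field, which is excluded by Lemma~\ref{l:no structures}.
If the second is null, we replace~$h$ by~$\overline h$ and~$g$ by $z\mapsto\overline{g(\overline z)}$.

Whether $E=\C$ or $E=\R$, we may therefore assume that~$Dh(x)$ is the multiplication by a number $a(x)\in E\setminus\{0\}$.
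Iterating~\eqref{e:cocycle} we get
\begin{equation}\label{e:a}
a(f^n(x))\,(f^n)'(x)=(g^n)'(h(x))\,a(x).
\end{equation}

\subsection{The factor map is univalent on a disc}\label{ss:disc}
Choose a compact set $A\subset J(f)\cap\C$ of positive measure, and a~$C^1$ map $H$ with values in~$E$ defined on a neighborhood of~$A$ in~$E$, such that $h=H$ and $Dh=DH$ on~$A$.
In particular~$a$ is continuous on~$A$.

The map $(x_n)\mapsto(h(x_n))$ sends the natural extension of~$\mu$ to that of~$\nu$.
So we can choose a backward orbit $(x_n)$ that satisfies Lemma~\ref{l:blow-up} for~$A$, along which~\eqref{e:a} holds, and such that $y_n:=h(x_n)$ is a backward orbit of~$g$ satisfying Proposition~\ref{p:Pesin}, say on $D(y_0,r)$.
Let~$B$, $n_j$, $\phi_j$, $\lambda_j$, $x_*$ and~$\Phi$ be as in the lemma.
Let~$\psi_j$ be the inverse branch of~$g^{n_j}$ on $D(y_0,r)$ that sends~$y_0$ to~$y_{n_j}$.
It takes values in~$\C$ for large~$j$, because $y_{n_j}\in H(A)$.
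Passing to a subsequence, the maps
$$
\Psi_j:=(\psi_j-y_{n_j})/\psi_j'(y_0)
$$
converge locally uniformly to a univalent map~$\Psi$.
By Koebe's one-quarter theorem, their inverses are defined on $D(0,r/4)$ and converge there locally uniformly to~$\Psi^{-1}$.

By~\eqref{e:a} we have $\psi_j'(y_0)=\lambda_j\,a(x_{n_j})/a(x_0)$.
For almost every $z\in B$ and large~$j$, the points $\phi_j(z)$ and~$x_{n_j}$ lie in~$A$, and both converge to~$x_*$.
Since~$H$ is of class~$C^1$,
$$
h(\phi_j(z))-y_{n_j}=a(x_*)\,\lambda_j\Phi_j(z)+o(|\lambda_j|).
$$
Therefore
$$
\zeta_j(z):=\frac{h(\phi_j(z))-y_{n_j}}{\psi_j'(y_0)}\longrightarrow a(x_0)\Phi(z).
$$
Let $B'\subset B$ be a disc centered at~$x_0$ on which $|a(x_0)\Phi|<r/8$.
For almost every $z\in B'$ and large~$j$ we have $h(\phi_j(z))=\psi_j\bigl(\Psi_j^{-1}(\zeta_j(z))\bigr)$.
Applying~$g^{n_j}$ to both sides gives $h(z)=\Psi_j^{-1}(\zeta_j(z))$.
Letting $j\to\infty$, we conclude that~$h$ agrees almost everywhere on~$B'$ with the univalent map
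$$
H_0:=\Psi^{-1}\circ(a(x_0)\Phi).
$$

\subsection{End of the proof of Theorem~\ref{t:factor}}\label{ss:global}
\

\partn{1}
We first show that~$h$ has a continuous version.
Take~$n$ such that $f^n(B'\cap J(f))=J(f)$, and put $G:=g^n\circ H_0$.
Then $h\circ f^n=G$ almost everywhere on~$B'$.
Given $x\in J(f)$, choose $z\in B'$ with $f^n(z)=x$.
Near~$z$, the map~$f^n$ is the quotient by a finite cyclic group, generated by a holomorphic germ~$\tau$ fixing~$z$.
This germ preserves~$J(f)$ and null sets, so $G\circ\tau=G$ almost everywhere near~$z$, and hence identically.
Thus $G=H_x\circ f^n$ near~$z$, where~$H_x$ is a holomorphic map to~$\CC$ defined on a neighborhood of~$x$, and $h=H_x$ almost everywhere on this neighborhood.

Since~$\mu$ has full support, the maps~$H_x$ agree at the points of~$J(f)$ in their common domains.
They define a continuous map $\widehat h:J(f)\to\CC$, equal to~$h$ almost everywhere.
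By continuity, $\widehat h\circ f=g\circ\widehat h$ on~$J(f)$, and $\widehat h=H_0$ on $B'\cap J(f)$.

\partn{2}
We now use the following theorem of Buff and Epstein~\cite{BE07}, whose last assertion is due to Eremenko~\cite{Ere89}.
Let a continuous map $J(f)\to\CC$ semiconjugate~$f$ to a rational map~$g$, and suppose it is complex differentiable with non-zero derivative at a repelling periodic point.
Then it extends to a holomorphic semiconjugacy on the complement of the exceptional set of~$f$.
The extension is rational, unless~$f$ is conjugate to~$z^{\pm d}$ or to plus or minus a Chebyshev polynomial.

The disc~$B'$ contains a repelling periodic point and~$f$ is not integrable.
So~$\widehat h$ is the restriction of a non-constant rational map~$R$ with $R\circ f=g\circ R$.

\partn{3}
Finally we show that $s=t$.
We have $\ln|g'\circ R|=\ln|f'|+\ln|R'|\circ f-\ln|R'|$.
Combining this with~\eqref{e:Lambda} for both systems and with~\eqref{e:same jacobian}, we obtain that
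$$
(t-s)\ln|f'|+v\circ f-v,
\qquad v:=u_f-u_g\circ h-s\ln|R'|,
$$
is constant almost everywhere.
The function~$v$ is almost~$C^1$, so $s=t$ by Corollary~\ref{c:coboundary}. \qed

\subsection{Isomorphisms}\label{ss:conclusion}

\begin{proof}[Proof of the Main Theorem]
An isomorphism preserves Jacobians, so Theorem~\ref{t:factor} applies to~$h$.
It gives $s=t$ and a map~$R$, and it shows that $(g,s,\nu)$ is not uniform.
Hence it also applies to~$h^{-1}$, and gives a map~$R_1$.
The composition $R_1\circ R$ is the identity almost everywhere.
Its second iterate is a rational map with infinitely many fixed points, so it is the identity.
Therefore~$R$ is injective, and it is a M\"obius or anti-M\"obius transformation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:classification}]
In case~1 the systems are isomorphic by Lemma~\ref{l:uniform} and~\cite{HH02}.
In case~2 the conjugacy preserves entropies and Lyapunov exponents, so it sends~$\mu$ to~$\nu$ by uniqueness.
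Conversely, suppose the systems are isomorphic.
If one of them is not uniform, then the Main Theorem puts us in case~2.
If both are uniform, then their Jacobians are $\deg(f)$ and $\deg(g)$, and these must be equal.

The Jacobian of a one-sided Bernoulli or Markov shift takes countably many values.
If the same were true of~$\Lambda$, its differential would vanish almost everywhere.
By Proposition~\ref{p:coordinates} this is impossible for a system that is not uniform.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:TCE}]
For a TCE map~$f$, the number $t:=\HD(J(f))>0$ equals the hyperbolic dimension~\cite{PRL07}.
So it is the first zero of~$P$, and $t<t_+$~\cite[Proposition~2.1 and its proof]{PRL11}.
By the Main Theorem of~\cite{PRL11} there is an equilibrium state~$\mu$ for $-t\ln\|Df\|$.
By Proposition~\ref{p:conformal} and the uniqueness of~$m_f$, it is equivalent to~$m_f$.
Define~$s$ and~$\nu$ in the same way for~$g$.
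The measure~$h_*\mu$ is invariant by~$g$ and equivalent to the ergodic measure~$\nu$, so $h_*\mu=\nu$.
Thus~$h$ is an isomorphism from $(f,t,\mu)$ to $(g,s,\nu)$, and our Main Theorem applies.
\end{proof}

\end{document}
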